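\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\title{Stochastic $k$-Center in Fixed Dimension:\\
A Subexponential Approximation Scheme and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic $k$-center problem asks for $k$ centers in $\R^d$ that minimize the expected largest distance from a random point set to the centers. Huang and Li gave a PTAS for constant $k$ and $d$. Later schemes are faster, but they remain at least exponential in $k$. For every fixed $d\ge2$, in both the existential and the locational uncertainty model, we give a deterministic $(1+\e)$-approximation with running time
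\[
N(k/\e)^{O(1)}+(1/\e)^{O(k^{1-1/d})}+2^{\tO(\e^{-\beta})}.
\]
Here $N$ is the input size and $\beta=d-1$, except that $\beta=1/2$ for the existential model in the plane. Under the Exponential Time Hypothesis, we show that the exponent of the second term is optimal up to a constant factor and that $\beta$ cannot be lowered, in every such dimension and in both models.
\end{abstract}

\section{Introduction}

Facilities often have to be placed before the demand is known. If service is measured by the worst-served client, and the clients are described by probability distributions, one obtains the stochastic $k$-center problem. We study how much time is needed to approximate it in a Euclidean space of fixed dimension.

\topic{Stochastic Geometry Models:}
An instance $\calP$ consists of a finite set $X\subset\R^d$ of \emph{sites} and $n$ independent \emph{nodes}. Node $i$ appears at site $x$ with probability $p_{i,x}$, and is absent with probability $1-\sum_xp_{i,x}$. The \emph{size} $N$ of $\calP$ is the number of nonzero $p_{i,x}$. A \emph{realization} $P\sim\calP$ is the set of occupied sites. This covers the two usual models.
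\begin{enumerate}
\item Existential uncertainty model: each node has only one possible site.
\item Locational uncertainty model: no node is ever absent.
\end{enumerate}

\topic{Stochastic $k$-Center:}
Write $\dist(x,F)=\min_{c\in F}|x-c|$, and let a maximum over the empty set be $0$.

\begin{definition}
The cost of a finite nonempty set $F\subset\R^d$ is $\K(\calP,F)=\E_{P\sim\calP}[\max_{x\in P}\dist(x,F)]$. The stochastic minimum $k$-center problem is to minimize the cost subject to $|F|\le k$. The minimum is denoted by $\OPT$.
\end{definition}

If all points are certain, this is the Euclidean $k$-center problem. As the probabilities tend to zero, it becomes the weighted $k$-median problem.

\subsection{Previous Results and Our Contributions}

\topic{Approximation schemes:}
Huang and Li~\cite{HL} obtained the first PTAS for constant $k$ and $d$. In the existential model it takes time $n^{O(\e^{-(2d+2)}dk^5)}$, and in the locational model it also uses randomized approximate counting. Two faster randomized schemes are known, and both work in any dimension. Gelten, Monemizadeh, M\"uller and Munteanu~\cite{GMMM} need time $2^{\tO(k^4/\e^6)}$ times a near-linear function of the input size. Since the cost is a monotone norm of the vector of distances, the general scheme of Abbasi et al.~\cite{Abbasi} also applies, with time $2^{\tO(k/\e^5)}$ times a polynomial.

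For certain points in fixed dimension, the dependence on $k$ is much better: Agarwal and Procopiuc~\cite{AP} achieve $O(n\log k)+(k/\e)^{O(k^{1-1/d})}$. We show that stochastic points also admit a subexponential dependence. From now on $d\ge2$ is fixed, hidden constants may depend on $d$, and $\tO$ hides powers of $\log(1/\e)$. Put
\[
\beta=\begin{cases}1/2&\text{for $d=2$ in the existential model,}\\ d-1&\text{in all other cases.}\end{cases}
\]

\begin{theorem}\label{thm:upper}
In either model, for all $k\ge1$ and $\e\in(0,1/2]$, a $(1+\e)$-approximation for the stochastic minimum $k$-center problem in $\R^d$ can be computed deterministically in time
\[
N(k/\e)^{O(1)}+(1/\e)^{O(k^{1-1/d})}+2^{\tO(\e^{-\beta})}.
\]
\end{theorem}

For fixed $\e$ the time is $Nk^{O(1)}+2^{O(k^{1-1/d})}$. It is linear for constant $k$ and polynomial for $k=O(\log^{d/(d-1)}N)$. Its exponent is smaller by a factor $\log k$ than that of~\cite{AP}.

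\topic{Lower bounds:}
Under the Exponential Time Hypothesis (ETH)~\cite{IPZ}, neither exponential term can be improved, even if we are allowed to multiply by the other one.

\begin{theorem}\label{thm:lower}
Assume ETH, and fix $d\ge2$ and either model.
\begin{enumerate}
\item There is $c>0$ such that, for every sufficiently small fixed $\e>0$, no $(1+\e)$-approximation runs in time $N^{O(1)}(1/\e)^{ck^{1-1/d}}$. This holds even if all points are certain.
\item For every $\gamma>0$, no approximation scheme runs in time $N^{O(1)}(k/\e)^{O(k^{1-1/d})}\,2^{O(\e^{-\beta+\gamma})}$.
\end{enumerate}
\end{theorem}

By the second part, the bound of Agarwal and Procopiuc does not extend to stochastic points in any dimension $d\ge2$. The closest predecessor of the first part is due to Blank et al.~\cite{Blank}. For certain points, they exclude time $f(k)(k/\e)^{o(k^{1-1/d})}n^{O(1)}$ when $\e$ is part of the input, and time $2^{o(\sqrt k)}n^{O(1)}$ for one constant $\e$ in the plane.

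Theorem~\ref{thm:lower} concerns the terms of the running time. It does not determine the complexity for every pair $(k,\e)$ with $k<\e^{-d}$. We also do not treat unbounded dimension, or the $j$-flat-center problem of~\cite{HL}.

\topic{Our techniques:}
We first compress the input to a stochastic instance of size $(k/\e)^{O(1)}$. We then run a dynamic program on a shifted quadtree, as Arora, Raghavan and Rao~\cite{ARR} do for $k$-median. There are two obstacles.

The first is that portals preserve distances only on average, whereas a single badly served site can determine the maximum. A solution has a critical radius $r$, beyond which about $\ln(1/\e)$ nodes are expected. (Truncating distances in this way goes back to Guha and Munagala~\cite{GM}.) For sites beyond this radius an average guarantee suffices. The other sites keep their nearest centers, and we show that only $O(k^{1-1/d})$ centers need to lie within distance $2r$ of the boundary of any cell.

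The second is that the cost is not a sum over cells, and one node may have sites in many cells. We show that $\tO(1/\e)$ additive statistics, guessed in advance, certify the cost of a near-optimal solution.

The lower bounds use three constructions: closed chains of almost tangent balls, a drawing of a graph by empty balls in $d\ge3$ dimensions, and a planar encoding of Max-Cut in the second-order terms of the expectation.

\subsection{Other Related Work}

Clustering of uncertain points was introduced by Cormode and McGregor~\cite{CM}, and constant factor approximations in general metrics appear in~\cite{GM}. The case $k=1$ is treated in~\cite{MSF,KM}. For $k$-median and $k$-means in fixed dimension, Cohen-Addad et al.~\cite{CKSS} give schemes whose dependence on $\e$ is $2^{\tO(\e^{-(d-1)})}$, together with a nearly matching lower bound under Gap-ETH. A bound of that form does not imply Theorem~\ref{thm:lower}(2), which allows the additional factor $(k/\e)^{O(k^{1-1/d})}$. Reductions from vertex cover to $k$-median through empty balls are due to Cohen-Addad, de Mesmay, Rotenberg and Roytman~\cite{Bane}. See~\cite{Blessing} for the hardness of exact discrete clustering in three dimensions.

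\section{Preliminaries}

We use a real RAM with floor, square root, logarithm and exponential. In the algorithms we may assume that $1/\e$ is a sufficiently large integer, and it suffices to achieve the ratio $1+O(\e)$. Put $L=\ln(1/\e)$ and $M=k/\e$. The closed ball of radius $r$ around $z$ is $B(z,r)$.

\paragraph{Mass and tail probabilities}
The \emph{mass} of a site is $\mu(x)=\sum_ip_{i,x}$, and the mass of a node is $\sum_xp_{i,x}$. For $\ell:X\to\R_{\ge0}$ let $\K(\ell)=\E[\max_{x\in P}\ell(x)]$, and for $t\ge0$ let
\[
q_i(t)=\sum_{x:\,\ell(x)>t}p_{i,x},\qquad m(t)=\sum_iq_i(t),\qquad \Phi(t)=1-\prod_i(1-q_i(t)).
\]
These are nonincreasing right-continuous step functions, and $\K(\ell)=\int_0^\infty\Phi(t)\,dt$. The functional $\K$ is monotone and homogeneous. We will often use
\begin{gather}
me^{-m}\le\frac m{1+m}\le1-e^{-m}\le\Phi\le m,\label{eq:phi}\\
\K(\ell+\ell')\le\K(\ell)+\sum_x\mu(x)\ell'(x)\qquad(\ell'\ge0).\label{eq:add}
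\end{gather}
Keeping each of several independent successes with probability $\lambda$ shows that
\begin{equation}\label{eq:thin}
1-\prod_i(1-\lambda q_i)\ge\lambda\Bigl(1-\prod_i(1-q_i)\Bigr)\qquad(0\le\lambda\le1).
\end{equation}

\begin{lemma}\label{lm:radius}
Let $r$ be the least $t\ge0$ with $m(t)\le L$. Then $\K(\max(\ell,r))\le\K(\ell)/(1-\e)$, and $\sum_{x:\,\ell(x)>r}\mu(x)\ell(x)\le(1+L)\K(\ell)$.
\end{lemma}
\begin{proof}
By \eqref{eq:phi}, $\Phi(t)\ge1-\e$ for $t<r$. This gives the first claim. The sum in the second claim equals $\int_0^\infty m(\max(t,r))\,dt$, and by \eqref{eq:phi} the integrand is at most $(1+L)\Phi(t)$.
\end{proof}

\paragraph{Coresets for $k$-median}
The next lemma is a version of the construction of Har-Peled and Kushal~\cite{HK}. We need it with real weights and without randomness, so we prove it in Appendix~\ref{app:median}.

\begin{lemma}\label{lm:median}
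Given $n$ points $y\in\R^d$ with weights $w_y>0$, one can compute in time $nM^{O(1)}$ a set of $M^{O(1)}$ weighted points that has the same total weight and preserves $\sum_yw_y\dist(y,F)$ within a factor $1\pm O(\e)$ whenever $1\le|F|\le k$.
\end{lemma}

\section{Stochastic Minimum $k$-Center}

\subsection{Both uncertainty models}\label{sec:both}

In this subsection we prove Theorem~\ref{thm:upper} with $\beta=d-1$.

\topic{Step 1: Compressing the instance}

\begin{lemma}\label{lm:coreset}
In time $NM^{O(1)}$ one can compute an instance $\calP'$ of size $M^{O(1)}$ such that $\K(\calP',F)\in(1\pm O(\e))\K(\calP,F)$ whenever $1\le|F|\le k$. If $\calP$ is existential, so is $\calP'$.
\end{lemma}
\begin{proof}
\emph{Inner and outer sites.} Let $\eta=\e/k$. If $\mu(X)<\eta$, call all sites outer. Otherwise, for each $a\in[d]$, project the mass to the $a$th axis. For $1\le j\le\mu(X)/\eta$, the $j$th \emph{mark} is the least $z$ such that $(-\infty,z]$ has mass at least $j\eta$. An interval of mass $w$ contains between $w/\eta-1$ and $w/\eta+1$ marks, counted with multiplicity.

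Choose $4k+1$ marks by farthest-first traversal~\cite{Gonzalez}, and let $\rho_a$ be the largest distance from a mark to the chosen ones. The next mark to be chosen is always an extreme mark, or a mark next to the midpoint of two consecutive chosen marks. So $O(k^2)$ linear-time weighted selections suffice.

We claim that $\rho_a\le2\OPT/\e$. For an optimal solution and $t=\OPT/\e$, Markov's inequality gives $\Phi(t)\le\e$, so $m(t)\le2\e$. Hence the complement of the intervals of radius $t$ around the projected centers contains at most $2k+(k+1)$ marks. Thus $4k+1$ intervals of radius $t$ cover all marks. The claim follows because the traversal is a $2$-approximation.

Call a site \emph{inner} if, for every $a$, its $a$th coordinate is within $\rho_a$ of a chosen mark. Call it \emph{outer} otherwise. The outer sites project into at most $d(4k+2)$ intervals without marks, so their total mass $w$ is at most $6d\e$. Round the $a$th coordinate of each inner site to a multiple of $\e^2\rho_a$, unless $\rho_a=0$. This changes every cost by at most $2d\e\OPT$ and leaves $M^{O(1)}$ inner sites. We keep inner and outer sites distinct even if their positions agree.

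\emph{Reducing the outer sites.} Fix $F$. Let $Z_1$ and $Z_2$ be the largest distances from an occupied inner site and an occupied outer site to $F$. As in \cite[Lemma~2.4]{GMMM}, independence gives
\[
\E\min(Z_1,Z_2)\le\sum_i\E\bigl[Z_1\cdot\mathbf 1\{\text{node $i$ is at an outer site}\}\bigr]\le w\,\E Z_1.
\]
By \eqref{eq:phi}, $\E Z_2$ is within a factor $1+w$ of $W=\sum_{x\text{ outer}}\mu(x)\dist(x,F)$. So the cost lies in $(1\pm O(\e))(\E Z_1+W)$. Apply Lemma~\ref{lm:median} to the outer sites with weights $\mu$. Delete these sites, and add each resulting point as a new node whose probability is its weight. The same estimate holds for the new instance, so costs are preserved within $1\pm O(\e)$. There are now $M^{O(1)}$ sites. In the existential model, all nodes at one site can be merged without changing the distribution of $P$, and we are done.

\emph{Reducing the nodes.} In general, delete every site of mass at least $L$ from all nodes, and put a certain node there. Let $D$ be the largest distance from such a site to $F$. The old maximum was at least $D$ with probability at least $1-\e$. Hence the cost grows by at most $\e D$, which is at most $\e/(1-\e)$ times the old cost. The total mass is now $M^{O(1)}$.

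Split the nodes of mass less than $\e$ into groups of mass at most $2\e$, all but one having mass at least $\e$. Replace each group by one node, adding up the probability vectors. By \eqref{eq:phi}, the probability that a group hits a given set of sites is multiplied by a number in $[1,1+2\e]$. By \eqref{eq:thin}, so is the cost. Only $M^{O(1)}$ nodes remain.
\end{proof}

For the rest of this section, $\calP$ is the compressed instance, so $N=M^{O(1)}$.

\topic{Step 2: Candidate centers}

\begin{lemma}\label{lm:cand}
One can compute in time $M^{O(1)}$ a set $C_0$ such that, for every $c\in\R^d$, some $c'\in C_0$ satisfies $|y-c'|\le(1+\e)|y-c|$ for all $y\in X$.
\end{lemma}
\begin{proof}
Let $C_0$ contain $X$ and, for all distinct $x,y\in X$, an $(\e^2|x-y|/2)$-net of $B(x,|x-y|)$. Let $x$ be a site nearest to $c\notin X$, and let $\rho=|x-c|$. If some site $y$ has $\rho\le|x-y|\le2\rho/\e$, take a net point within $\e\rho$ of $c$. Otherwise take $c'=x$. A site with $|x-y|<\rho$ only gets closer. Every other site is at distance at least $\rho/\e$ from $c$, and its distance grows by at most $\rho$.
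\end{proof}

For $r>0$, let $C_r$ be the set of points of $(\e r/d)\Z^d$ within distance $5kr$ of $C_0$. For $r\ge0$, let $\calT_r$ consist of $0$ and all distances between $X$ and $C_r$. All these sets have size $M^{O(1)}$.

\begin{lemma}\label{lm:sparse}
There are $r\in\calT_0$ and $F\subseteq C_r$ with $|F|\le k$ and the following properties.
\begin{enumerate}
\item $\K(\calP,F)\le(1+O(\e))\OPT$.
\item Call $x\in X$ \emph{far} if $\dist(x,F)>2r$. Then $\sum_{x\text{ far}}\mu(x)\dist(x,F)=O(L)\cdot\OPT$.
\item Every ball of radius $r$ contains at most $(6d+1)^d$ points of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:cand}, some solution $F_0\subseteq C_0$ has cost at most $(1+\e)\OPT$. Let $\ell=\dist(\cdot,F_0)$ and take $r$ from Lemma~\ref{lm:radius}. By that lemma, it suffices to obtain property~3 together with
\begin{equation}\label{eq:trunc}
\dist(x,F)\le(1+\e)\max(\ell(x),r)\qquad(x\in X).
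\end{equation}
If $r=0$, take $F=F_0$. Otherwise round $F_0$ to $(\e r/d)\Z^d$, so that \eqref{eq:trunc} holds. While some ball $B(z,r)$ contains more than $(6d+1)^d$ centers, replace these centers by $\Gamma=(r/d)\Z^d\cap B(z,3r)$. This decreases the number of centers.

Every point of $B(z,2r)$ is within $r$ of $\Gamma$. Consequently, every $x\notin B(z,2r)$ has $\dist(x,\Gamma)\le|x-z|-r$, which is at most its distance to any removed center. So \eqref{eq:trunc} is preserved. There are fewer than $k$ replacements, and each new center is within $4r$ of a removed one. Hence the final set lies in $C_r$.
\end{proof}

\topic{Step 3: Assignments with small interfaces}

An \emph{assignment} is a map $\sigma:X\to C_r$. Its cost $\K(\sigma)$ is $\K(\ell)$ for $\ell(x)=|x-\sigma(x)|$. Clearly $\K(\calP,\sigma(X))\le\K(\sigma)$. The \emph{interface} of $\sigma$ at a region $Q$ is the set of centers used on both sides:
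\[
I_Q(\sigma)=\sigma(X\cap Q)\cap\sigma(X\setminus Q).
\]

We use the diagonal shifts of Chan~\cite{Chan}. Let $\omega$ be the least odd integer that is at least $12d(|X|+k)$, and fix $s_0>\operatorname{diam}X$. A \emph{shift} $a\in\{0,\dots,\omega-1\}$ defines nested grids of half-open cubes with sides $s_0,s_0/2,s_0/4,\dots$, all with a vertex at $(as_0/\omega)(1,\dots,1)$. A grid \emph{cuts} a ball if one of its hyperplanes meets the ball. Let $a$ be uniformly random. Since $\omega$ is odd, the offset of the grid of side $s$ is a uniformly random multiple of $s/\omega$ modulo $s$. So this grid cuts a given ball of radius $\rho$ with probability at most
\begin{equation}\label{eq:cut}
d\,(2\rho/s+1/\omega).
\end{equation}

Let $\delta=\e/(L\log\omega)$. On the boundary of each cell $Q$ of side $s$, place $\pi=O(\delta^{-(d-1)})$ \emph{portals} so that every boundary point is within $\delta s$ of a portal. For $r>0$, put $\lambda=s/(rk^{1/d})$ and
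\[
b_Q=\begin{cases}c_1(1+s/r)^{d-1}&\text{if }\lambda<1,\\ c_1k^{1-1/d}/\sqrt\lambda&\text{if }\lambda\ge1,\end{cases}
\]
where $c_1$ is a large constant. For $r=0$, put $b_Q=0$. Let $\calS_Q$ be the family of subsets of $C_r$ formed by at most $b_Q$ points within distance $2r$ of $\partial Q$ and at most $\pi$ further points.

\begin{lemma}\label{lm:count}
For every cell $Q$ we have $|\calS_Q|\le(1/\e)^{O(k^{1-1/d})}M^{O(\pi)}$.
\end{lemma}
\begin{proof}
The further points can be chosen in $M^{O(\pi)}$ ways, which settles the case $r=0$. For $r>0$, there are $A=O((1+s/r)^{d-1}\e^{-d})$ points of $C_r$ within $2r$ of $\partial Q$. They have at most $(e+eA/b_Q)^{b_Q}$ subsets of size at most $b_Q$. If $\lambda<1$, then $b_Q=O(k^{1-1/d})$ and $A/b_Q=O(\e^{-d})$. If $\lambda\ge1$, then $A/b_Q=O((\lambda/\e)^d)$, and the logarithm of the number of subsets is $O(k^{1-1/d}\log(\lambda/\e)/\sqrt\lambda)=O(k^{1-1/d}L)$.
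\end{proof}

\begin{lemma}[main lemma]\label{lm:main}
There are $r\in\calT_0$, a shift, and an assignment $\sigma^*$ using at most $k$ centers, such that $\K(\sigma^*)\le(1+O(\e))\OPT$ and $I_Q(\sigma^*)\in\calS_Q$ for every cell $Q$.
\end{lemma}
\begin{proof}
Take $r$ and $F$ from Lemma~\ref{lm:sparse}, and write $\rho_x=\dist(x,F)$.

\emph{Choosing the shift.} Give each far site $x$ the ball $B(x,\rho_x)$. If $r>0$, also give each center $c\in F$ the ball $B(c,2r)$. Each of the following events has probability at least $3/4$.
\begin{enumerate}
\item[E1.] None of these balls is cut by a grid whose side exceeds $\omega$ times its radius. The grids are nested, so for each ball it suffices to consider the finest such grid. By \eqref{eq:cut}, it cuts the ball with probability at most $3d/\omega$.
\item[E2.] $\sum_{x\text{ far}}\mu(x)s(x)=O(L\log\omega)\cdot\OPT$, where $s(x)$ is the sum of the sides $s\le\omega\rho_x$ of the grids that cut the ball of $x$. The sides $s\le\rho_x$ sum to at most $2\rho_x$. Each of the other $O(\log\omega)$ sides contributes at most $3d\rho_x$ in expectation. Now use property~2 and Markov's inequality.
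\item[E3.] If $r>0$, every grid with $\lambda\ge1$ and $s\le2\omega r$ cuts at most $c_1k^{1-1/d}/\sqrt\lambda$ balls of centers. By \eqref{eq:cut}, the number $n_s$ of such balls has expectation at most $6dk^{1-1/d}/\lambda$. Summing over these grids gives $\E\sum_sn_s\sqrt\lambda=O(k^{1-1/d})$, and Markov's inequality applies.
\end{enumerate}
Fix a shift for which all three events occur. If $r>0$, then at most $b_Q$ centers lie within $2r$ of $\partial Q$, for every cell $Q$. For $\lambda\ge1$ this follows from E1 and E3. For $\lambda<1$ it follows from property~3, because that neighborhood is covered by $O((1+s/r)^{d-1})$ balls of radius $r$.

\emph{Choosing the assignment.} Consider the cells that meet $X\cup F$, down to a level at which each contains only one point of $X\cup F$. Regard all cells of side $s_0$ as siblings. Form a graph on $X\cup F$ and the portals, with separate copies of the portals for each cell. Join the portals of each cell to those of its parent and its siblings. Join each point of $X\cup F$ to the portals of its last cell. Edges have their Euclidean lengths. The portals of a cell $Q$ then separate the points of $X\cup F$ inside $Q$ from those outside.

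Let $\nu(v)$ be the center nearest to a vertex $v$ in this graph, with ties broken by a fixed order. If a shortest path from $x$ to $\nu(x)$ passes through $v$, then $\nu(v)=\nu(x)$. Set $\sigma^*(x)=\nu(x)$ for far sites. Assign every other site to a center at Euclidean distance $\rho_x$.

\emph{Interfaces.} A cell that is not represented in the graph contains at most one site, so its interface is in $\calS_Q$. For any other cell $Q$, let $c\in I_Q(\sigma^*)$. There is a site $x$ with $\sigma^*(x)=c$ such that $Q$ contains exactly one of $x$ and $c$. If $x$ is far, then $c=\nu(v)$ for one of the $\pi$ portals $v$ of $Q$. Otherwise $r>0$, and $c$ lies within $2r$ of $\partial Q$. So $I_Q(\sigma^*)\in\calS_Q$.

\emph{Cost.} Let $x$ be far, and let $c\in F$ satisfy $|x-c|=\rho_x$. The segment from $x$ to $c$ first leaves the cells that contain $x$ but not $c$, in increasing order of size. It then enters the cells that contain $c$ but not $x$, in decreasing order. The two largest of these cells are siblings. Their grid cuts the ball of $x$, so their side $s$ is at most $s(x)$ by E1. Replacing each crossing point by a nearby portal gives a path in the graph of length at most $\rho_x+4\delta(s+s/2+\cdots)$. Hence $|x-\sigma^*(x)|\le\rho_x+8\delta s(x)$. By \eqref{eq:add} and E2, $\K(\sigma^*)\le\K(\calP,F)+O(\e)\OPT$.
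\end{proof}

\topic{Step 4: Certifying the cost by counters}

Round each $p_{i,x}$ down to a multiple $\tilde p_{i,x}$ of $\e^2/N$. A \emph{counter} is a pair $(J,t)$, where $J\subseteq[n]$ is an interval of nodes and $t\in\calT_r$. Its value on an assignment $\sigma$ is
\[
\sum_{i\in J}\ \sum_{x:\,|x-\sigma(x)|>t}\tilde p_{i,x}.
\]
This is a sum over sites, and it takes $M^{O(1)}$ values. For $\tau\in\calT_r$, the \emph{$\tau$-tail} of $\sigma$ is $\sum_x\mu(x)\max(|x-\sigma(x)|-\tau,0)$.

\begin{lemma}\label{lm:counters}
For every assignment $\sigma^*$ there are $\tau\in\calT_r$ and $O(L/\e)$ counters with the following property. If $\sigma$ agrees with $\sigma^*$ on these counters, and its $\tau$-tail is no larger, then $\K(\sigma)\le(1+O(\e))\K(\sigma^*)$.
\end{lemma}
\begin{proof}
Write $q_i,m,\Phi$ for the functions of $\sigma$, use stars for those of $\sigma^*$, and let $q_J=\sum_{i\in J}q_i$. For $y>0$, let $t(J,y)\in\calT_r$ be the least $t\ge0$ with $q_J^*(t)\le y$. Rounding loses at most $\e^2$ in total. So agreement on the counter $(J,t(J,y))$ implies, for every $t\ge0$,
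\begin{equation}\label{eq:counter}
q_J^*(t)\le y\quad\Longrightarrow\quad q_J(t)\le y+\e^2.
\end{equation}
Let $t_0=t([n],L)$ and $\tau=t([n],\e)$. Greedily partition $[n]$ into $O(L/\e)$ intervals $J$, each of which is a single node or satisfies $q_J^*(t_0)\le\e$. We select the counters $(J,t(J,y))$ for
\begin{enumerate}
\item $J=[n]$ and $y=\e(1+\e)^j\le(1+\e)L$, where $j=0,1,2,\dots$;
\item each $J$ in the partition and $y=j\e\le q_J^*(t_0)+\e$, where $j=1,2,\dots$.
\end{enumerate}
Since $m^*(t_0)\le L$, there are $O(L/\e)$ of them.

Fix $t\in[t_0,\tau)$, so that $\e<m^*\le L$. Applying \eqref{eq:counter} with the least admissible $y$ gives
\[
m\le(1+2\e)m^*\qquad\text{and}\qquad q_i\le q_i^*+2\e\quad\text{for all }i.
\]
(If $i$ lies in an interval $J$ with several nodes, then even $q_i\le q_J\le2\e$.) The function $G(z)=(1-z)e^z$ decreases from $1$ to $0$ on $[0,1]$, and $|G'(z)|\le ez$ there. Thus $G(q_i)\ge G(q_i^*)-2e\e q_i$. As all factors lie in $[0,1]$, it follows that $\prod_iG(q_i)\ge\prod_iG(q_i^*)-2e\e m$. Multiplying by $e^{-m}$ yields
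\[
1-\Phi\ \ge\ e^{m^*-m}(1-\Phi^*)-2e\e me^{-m}\ \ge\ (1-2\e m^*)(1-\Phi^*)-2e\e me^{-m}.
\]
By \eqref{eq:phi}, $me^{-m}\le\Phi$ and $m^*(1-\Phi^*)\le m^*e^{-m^*}\le\Phi^*$. Therefore $(1-2e\e)\Phi\le(1+2\e)\Phi^*$.

For $t<t_0$ we have $\Phi\le1\le\Phi^*/(1-\e)$. Finally, the $\tau$-tail of $\sigma$ equals $\int_\tau^\infty m$, so
\[
\int_\tau^\infty\Phi\le\int_\tau^\infty m\le\int_\tau^\infty m^*\le(1+\e)\int_\tau^\infty\Phi^*.
\]
Adding the three ranges proves the lemma.
\end{proof}

\topic{The approximation scheme.}
We enumerate $r\in\calT_0$, the shift, $\tau\in\calT_r$, and a set of $O(L/\e)$ counters. There are $M^{O(L/\e)}$ choices. For each choice, build the compressed quadtree of $X$. It has $O(|X|)$ cells with at most $2^d$ children each, and every leaf contains one site. Its root is $\R^d$, for which we put $\calS_{\R^d}=\{\emptyset\}$.

The table of a cell $Q$ is indexed by a set $S\in\calS_Q$, an integer $0\le j\le k$, and a vector of counter values. An entry stores a map $\sigma:X\cap Q\to C_r$ that has these counter values and satisfies $|\sigma(X\cap Q)\setminus S|\le j$. The tables are filled from the leaves upward.
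\begin{enumerate}
\item At a leaf with site $x$, try all $\sigma(x)\in C_r$ and $S\in\calS_Q$, with $j=|\{\sigma(x)\}\setminus S|$.
\item At any other cell, try all $S\in\calS_Q$ and all choices of one entry, with index $(S_i,j_i,\cdot)$, from each child. Unite the maps, add the counter vectors, and put $j=\sum_ij_i+|(\bigcup_iS_i)\setminus S|$.
\end{enumerate}
Discard results with $j>k$. For each index, keep a map of least $\tau$-tail among those generated. Both rules maintain $|\sigma(X\cap Q)\setminus S|\le j$, so every map at the root uses at most $k$ centers. We evaluate all these solutions, over all choices, and return the best.

Consider the choice given by Lemmas~\ref{lm:main} and~\ref{lm:counters}. Associate with each cell $Q$ the index formed by $I_Q(\sigma^*)$, the number of centers that $\sigma^*$ uses only for sites in $Q$, and the counter values of $\sigma^*$ on $X\cap Q$. A center that is used only in $Q$ is either used only in one child, or belongs to the interface of a child but not to that of $Q$. So rule~2 combines the indices of the children into the index of $Q$. By induction, each of these entries exists and has tail at most that of $\sigma^*$ on $X\cap Q$. At the root, Lemma~\ref{lm:counters} shows that the cost is at most $(1+O(\e))\OPT$.

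By Lemma~\ref{lm:count}, the time after Step~1 is
\[
(1/\e)^{O(k^{1-1/d})}M^{O(\pi+L/\e)}\le(1/\e)^{O(k^{1-1/d})}\cdot2^{O(\e^{-(d-1)}\log^{2d-1}M)}.
\]
If $k>\e^{-2d}$, then $\e^{-(d-1)}<k^{(1-1/d)/2}$, and the first factor absorbs the second. Otherwise $\log M=O(L)$, and the second factor is $2^{\tO(\e^{-(d-1)})}$. The inequality $ab\le a^2+b^2$ now gives Theorem~\ref{thm:upper} with $\beta=d-1$.

\subsection{Existential uncertainty model in the plane}

For $k>\e^{-4}$, the algorithm above takes time $(1/\e)^{O(\sqrt k)}$ after Step~1. So assume $k\le\e^{-4}$. We use a special case of the algorithm of Marx and Pilipczuk for Disjoint Network Coverage.

\begin{lemma}[\cite{MP}]\label{lm:MP}
Let an edge-weighted planar graph, a set $C$ of vertices, and a set of clients be given. Each client has a vertex, a radius and a nonnegative prize. A set $F\subseteq C$ collects the prize of a client if it contains a vertex within the client's radius. A $k$-element set that collects the largest total prize can be found in time $|C|^{O(\sqrt k)}$ times a polynomial.
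\end{lemma}

This lets us minimize $\sum_xw_xg(\dist(x,F))$ over $F\subseteq C_0$ with $|F|\le k$ in time $M^{O(\sqrt k)}$, for any weights $w_x\ge0$ and any nondecreasing $g$ with $g(0)=0$. Indeed, the arrangement of all segments between $X$ and $C_0$ is a planar graph that preserves the distances between these sets. For each site $x$ and each pair of consecutive values $t<t'$ of $\calT_0$, put a client at $x$ with radius $t$ and prize $w_x(g(t')-g(t))$. The prize that $F$ misses is the sum to be minimized.

Multiply all probabilities by $1-\e$. By \eqref{eq:thin}, this preserves costs within a factor $1-\e$. Let $p_x<1$ be the new probability of site $x$, and put $w_x=-\ln(1-p_x)$. Then
\[
\K(\calP,F)=\int_0^\infty\phi(w_F(t))\,dt,\qquad\text{where }\phi(z)=1-e^{-z}\text{ and }w_F(t)=\sum_{x:\,\dist(x,F)>t}w_x.
\]
Consider the tangents of $\phi$ at the points $z_j=j^2\e\le L$, $j=0,1,\dots$, and the constant function $1$. These $O(\sqrt{L/\e})$ lines lie above $\phi$. For $j\ge1$ and $z\in[z_j,z_{j+1}]$, the $j$th tangent exceeds $\phi(z)$ by at most
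\[
\tfrac12e^{-z_j}(3j\e)^2\le5\e z_je^{-z_j}\le5\e\phi(z).
\]
The relative error is also at most $5\e$ for the tangent at $0$ on $[0,\e]$, and for the constant on $[L,\infty)$.

Enumerate all partitions of $[0,\infty)$ into $O(\sqrt{L/\e})$ intervals with breakpoints in $\calT_0$, with one of the lines chosen for each interval. On the unbounded interval, always use the tangent at $0$. Replacing $\phi$ by the chosen lines gives an upper bound on the cost of every $F$. It has the form $\mathrm{const}+\sum_xw_xg(\dist(x,F))$, where $g(t)$ is the integral of the chosen slopes over $[0,t]$. Minimize each of these upper bounds, and return the solution of least true cost.

For the best $F\subseteq C_0$, the function $w_F$ is monotone. So one of the upper bounds is within a factor $1+5\e$ of its cost, and the output is a $(1+O(\e))$-approximation by Lemma~\ref{lm:cand}. The time is $M^{O(\sqrt k+\sqrt{L/\e})}$, and $M\le\e^{-5}$. This completes the proof of Theorem~\ref{thm:upper}.

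\section{Lower Bounds}

Moving every site by at most $\theta$ changes every cost by at most $\theta$. We may therefore use irrational coordinates below and round them afterwards. Two of the reductions use a standard fact about permutation routing (see~\cite{AB}).

\begin{lemma}\label{lm:route}
Every permutation of a finite product $A_1\times\dots\times A_d$ can be written, in polynomial time, as a composition of $2d-1$ permutations, each of which changes only one coordinate.
\end{lemma}
\begin{proof}
Let $A'=A_2\times\dots\times A_d$. Joining the $A'$-part of each element to that of its image gives an $|A_1|$-regular bipartite multigraph. Properly color its edges by $A_1$. First change the first coordinate of each element to its color. Then permute $A'$ for each color, by induction. Finally correct the first coordinate.
\end{proof}

\subsection{The dependence on $k$}

We prove Theorem~\ref{thm:lower}(1). As in~\cite{Blank}, small displacements of almost unit balls will encode linear equations. By ETH and sparsification~\cite{IPZ}, there is $c_0>0$ such that satisfiability cannot be decided in time $O(2^{c_0V})$ for formulas with at most $V$ variables, at most $V$ clauses, at most three literals per clause, and at most three occurrences per variable. Fix a positive multiple $h$ of $3$, assume $V\ge h$, and put $R=\lceil(3V/h)^{1/(d-1)}\rceil$ and $D=2^{2dh}$.

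\topic{Step 1: Constraints on lines}

We construct an equivalent constraint problem. Its variables are the axis-parallel lines of $[R]^d$, with values in $\{0,\dots,D-1\}$. Each point of $[R]^d$ specifies the allowed tuples of values of the $d$ lines through it.

View a value as an array of bits indexed by $(i,j)\in\{0,\dots,2d-1\}\times[h]$. The lines of direction $d$ are indexed by $w\in[R]^{d-1}$. We call bit $(i,j)$ of such a line the stage-$i$ bit of the \emph{slot} $(w,j)$. At stage $0$, give each variable of the formula three slots on one line, and require their bits to be equal. At stage $2d-1$, give each clause one slot per literal, all on one line, and require the bits to satisfy the clause. Choose a permutation of the slots that sends a slot of the appropriate variable to the slot of each literal. Factor it by Lemma~\ref{lm:route}.

It remains to copy bits from stage $i-1$ to stage $i$ along the $i$th factor. If this factor changes $j$, the condition concerns single lines. Suppose that it changes a coordinate $a<d$ and sends $(w,j)$ to $(w',j)$. The line of direction $a$ through the point $(w,w_a)$ meets the lines $w$ and $w'$. Require its bit $(i,j)$ to equal both bits in question. This line determines $w$, so no such bit is used twice.

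\topic{Step 2: Loops}

Let $u_0,\dots,u_d\in\R^d$ be unit vectors with pairwise inner products $-1/d$. Their sum is $0$, and any $d$ of them are independent. They generate a lattice $\Lambda$. The identity $|\sum_az_au_a|^2=\frac1d\sum_{a<b}(z_a-z_b)^2$ shows that its shortest nonzero vectors are exactly the $\pm u_a$. We use coordinates in the basis $u_1,\dots,u_d$, and call $10v$ a \emph{junction} for $v\in[R]^d$. A \emph{loop} is the oriented boundary of a lattice parallelogram, divided into unit edges, together with a list of even integers.
\begin{enumerate}
\item Each line of direction $a$ has a long loop. One side runs in direction $u_a$ through the junctions of the line, from $a$th coordinate $0$ to $10R+10$. The opposite side is translated by $5u_{a+1}$, where $u_{d+1}=u_1$. The list is $\{2yD^{a-1}:0\le y<D\}$.
\item Each junction $z$ has a short loop with corners $z\pm u_0$ and $z\pm u_0+3u_1$, passing through $z$ in direction $u_0$. Its list consists of the numbers $-2\sum_ay_aD^{a-1}$ for the allowed tuples $(y_1,\dots,y_d)$.
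\end{enumerate}
By uniqueness of base-$D$ expansions, the formula is satisfiable if and only if one can pick a number from each list so that the $d+1$ numbers at every junction sum to zero.

Loops of the same kind (short, or long of the same direction) are disjoint. The short sides of a long loop of direction $a$ have $a$th coordinate $0$ or $10R+10$, which no loop of another kind reaches. An edge of a long loop has all its constant coordinates divisible by $5$. No coordinate of a corner of a short loop is divisible by $5$, and the first coordinate of $z+3u_1$ is not either. Consequently, no two loops share an edge, each corner lies on only one loop, and all $d+1$ directions meet only at junctions.

Now double all coordinates, and again divide the loops into unit edges. The vectors $u_a$ are distinct and nonzero modulo $2\Lambda$. Hence, among the lattice points at distance $1$ from a corner, only its two neighbors on its own loop lie on a loop. Let $k=O(R^d)$ be the number of lattice points on loops.

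\topic{Step 3: The point set}

Put $\theta=1/(4d)$, $\iota=c_2D^{-2d}$ and $\delta=c_3D^d\iota$. Here $c_3$ is a large constant, and $c_2$ is then chosen so small that $\delta$ is small and all terms $O(\delta^2)$ below are at most $\theta\iota/2$. Scale the picture by $2+2\iota$, and call the $k$ lattice points on loops \emph{stations}. The instance consists of the following certain points.
\begin{enumerate}
\item[(a)] For each station $z$, a \emph{cross} of points $z+te_a$, $a\in[d]$. Here $e_1,\dots,e_d$ is an orthonormal basis, and $t$ ranges over a fixed subdivision of $[-1+\delta,1-\delta]$ that contains $0$ and has steps at most $\iota$.
\item[(b)] For each loop edge that leaves a station $z$ in unit direction $u$, the points $z+(1+(j+1)\iota)u$. Here $j$ ranges over the integers with $|j|\le2d\delta/\iota+2$ that are \emph{not} in the list of the loop.
\item[(c)] For each corner $z$ with incoming direction $u$ and outgoing direction $u'$, the point $z+(u-u')/|u-u'|$.
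\end{enumerate}
The point with index $j$ in (b) also equals $z'-(1+(1-j)\iota)u$, where $z'$ is the head of the edge. For a unit vector $u$ we have
\begin{equation}\label{eq:first}
1+\langle u,\zeta\rangle\le|u+\zeta|\le1+\langle u,\zeta\rangle+|\zeta|^2/2.
\end{equation}

\begin{lemma}\label{lm:balls}
If the formula is satisfiable, then $k$ balls of radius $1+\theta\iota/2$ cover the points. If $k$ balls of radius $1+\theta\iota$ cover the points, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Suppose that numbers with zero sums have been picked. At each station $z$, choose $\xi$ so that $\langle\xi,u\rangle=y\iota$ for every incident edge, where $u$ is its direction and $y$ is the number of its loop. The equations at a junction are consistent because the sum is zero. Elsewhere the distinct directions are independent. Since $|y|<2D^d$, we can take $|\xi|\le\delta$. Put a center at $z+\xi$. It is within distance $1$ of the cross. By \eqref{eq:first}, it is within $1+O(\delta^2)$ of the corner point, of the points with $j\le y-1$ on each outgoing edge, and of those with $j\ge y+1$ on each incoming edge. No point has index $y$, so everything is covered.

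Conversely, take a cover of radius $1+\theta\iota$. For a fixed offset $w$ of the cross, the $k$ points $z+w$ are at least $2+2\iota$ apart, so each ball contains exactly one of them. For consecutive offsets $w,w'$ and distinct stations $z,z'$, the points $z+w$ and $z'+w'$ are at least $2+\iota$ apart, so they lie in different balls. Moving along the arms, we see that each ball contains a whole cross. Its center is therefore $z+\xi$ with $|\xi|\le2d\delta$.

If $v$ is a unit vector and $w\in\Lambda\setminus\{0,v\}$, then $|2w-v|>1$. For the finitely many unit vectors in (b) and (c), the excess is at least a positive constant. So a point of type (b) can only be covered from an end of its edge. The vector in (c) is neither $-u$ nor $u'$, so a point of type (c) can only be covered from its corner.

Fix a loop. At a station with incoming direction $u$ and outgoing direction $u'$, put
\[
x^\inn=\langle\xi,u\rangle/\iota,\quad x^\out=\langle\xi,u'\rangle/\iota,\quad y^\inn=\lceil x^\inn-\theta\rceil,\quad y^\out=\lfloor x^\out+\theta\rfloor.
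\]
Away from corners $x^\out=x^\inn$. At a corner, (c) and \eqref{eq:first} give $x^\out\le x^\inn+2\theta$. Since $4\theta<1$, we get $y^\out\le y^\inn$ in both cases.

On an edge from $z$ to $z'$, \eqref{eq:first} shows that the first ball covers only indices $j<y^\out(z)$, and the second only indices $j>y^\inn(z')$. Thus all integers in $[y^\out(z),y^\inn(z')]$ are in the list. The list has no two consecutive integers. Hence $y^\inn(z')\le y^\out(z)$, and in case of equality this number is in the list.

Going once around the loop, we conclude that all these integers equal one member $y$ of the list. At a junction on the loop, $|x^\inn-y|\le\theta$. The $d+1$ values $x^\inn$ at a junction sum to zero, and $(d+1)\theta<1$. So the $d+1$ integers sum to zero as well.
\end{proof}

Given a small $\e$, take the largest $h$ for which $\theta\iota\ge8\e$. Then $h=\Theta(\log(1/\e))$, and by Lemma~\ref{lm:balls} a $(1+\e)$-approximation decides satisfiability. For fixed $\e$, the instance has size $V^{O(1)}$. Moreover, $k^{1-1/d}\log(1/\e)=O(R^{d-1}h)=O(V)$, with a constant independent of $\e$. A sufficiently small $c$ therefore contradicts ETH. This proves Theorem~\ref{thm:lower}(1).

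\subsection{The dependence on $\e$}

We now prove Theorem~\ref{thm:lower}(2), where we may assume $\gamma<1/2$. Sparsification~\cite{IPZ}, the quasilinear PCP theorem~\cite{Dinur}, and the linear-size reductions of~\cite{PY,AK} give the following standard statement.

\begin{lemma}\label{lm:gap}
Assume ETH. There are constants $\Delta,\alpha>0$ such that, for every $\gamma'>0$, neither of the following problems can be solved in time $2^{O(V^{1-\gamma'})}$. The input is an integer $\kappa$ and a graph with $V$ vertices and maximum degree at most $\Delta$.
\begin{enumerate}
\item Decide whether the minimum vertex cover has size at most $\kappa$ or at least $\kappa+\alpha V$.
\item Decide whether the maximum cut has size at least $\kappa$ or at most $\kappa-\alpha V$.
\end{enumerate}
\end{lemma}

Both reductions use the same device to force the centers into prescribed positions.

\begin{definition}
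Let $0<\eta\le H$. An instance is \emph{$(\eta,H)$-anchored} if its sites are $n'$ \emph{options}, $n'$ \emph{anchors} and some \emph{clients}, and the following hold.
\begin{enumerate}
\item Each option is at distance $\eta$ from its own anchor. All other distances among options and anchors are at least $2\eta$. Each client is within $H$ of an anchor.
\item Anchors are certain. Options and clients have total mass at most $\eta/(2H)$.
\item Each option is a separate node with the same probability $w$. The clients in any ball of radius $H$ have total mass less than $w\eta/(2H)$.
\end{enumerate}
\end{definition}

Placing absent nodes at an anchor does not change the realization. So every anchored instance can be written in the locational model.

\begin{lemma}\label{lm:anchor}
If $k=n'+\kappa'$ with $0\le\kappa'\le n'$, then some optimal solution of an anchored instance consists of all anchors and $\kappa'$ options.
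\end{lemma}
\begin{proof}
The anchors alone form a solution of cost at most $\eta/2$. So in an optimal multiset $F$ of $k$ centers, the largest distance $\theta$ from an anchor to $F$ is at most $\eta/2$. Distinct anchors then have distinct nearest centers. Move these centers onto the anchors. The maximum grows by at most $\theta$ in every realization. It drops by $\theta$ when only anchors are occupied, which has probability at least $1/2$. Thus we may assume that all anchors are centers. Call the other $\kappa'$ centers \emph{free}.

A given option is the only occupied site besides the anchors with probability at least $w/2$. So lowering its distance by $t$ saves at least $wt/2$. Suppose that an option is at distance $t\in(0,\eta)$ from $F$, and move its nearest center onto it. This center is free. The move can hurt only the clients within $H$ of its old position, each by at most $t$. By \eqref{eq:add}, the loss is less than $wt/2$, a contradiction. So every option is at distance $0$ or $\eta$ from $F$.

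If fewer than $\kappa'$ options are centers, then some free center is not needed by any option. Moving it to a vacant option saves at least $w\eta/2$. The clients within $H$ of its old position lose at most $H$ each, which costs less than $w\eta/2$. This is again a contradiction.
\end{proof}

\topic{Case 1: $d=2$}

Take an instance of the cut problem, with edge set $E$. Let $p=1/(1000\Delta V)$. Each vertex $v$ gets a gadget, and the gadgets are placed $100$ apart. In local coordinates, a gadget has option $0$ at $(-1,0)$, option $1$ at $(1,0)$, anchors at $(\pm2,0)$, and a \emph{middle} client at $(0,0)$. The options have probability $40\Delta p$. The middle client is a separate node with probability $2\Delta p$.

The gadget will also have at most $2\Delta$ \emph{edge clients} of mass $p$, each at prescribed distances in $[2,7/3]$ from the two options. Such a point exists, and its first coordinate is at most $1/2$ in absolute value. So it is at least as far from the anchors as from either option. The instance is $(1,4)$-anchored. Let $k=3V$.

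By Lemma~\ref{lm:anchor}, an optimal solution uses the anchors and $V$ options. If some gadget has none of these options, then another has two. Moving one of the two to the empty gadget does not change the multiset of distances of the options. It saves at least $\Delta p$ at the middle client and loses at most $2\Delta p/3$ at edge clients. Hence an optimal solution picks exactly one option $b_v\in\{0,1\}$ for each $v$, and this defines a cut. For such solutions, $\int_0^2\Phi$ does not depend on the cut, and only edge clients matter for $t\ge2$. All their costs are at most $4$.

\emph{Locational model.} For each edge $uv$ and each $b\in\{0,1\}$, create one node. It appears with probability $p$ at a client in gadget $u$, and with probability $p$ at a client in gadget $v$. Both clients are at distance $7/3$ from option $b$ and at distance $2$ from the other option. For $2\le t<7/3$, a cut edge contributes the factor $(1-p)^2$ to $1-\Phi(t)$, and an uncut edge contributes $1-2p$. So a cut of size $z$ has cost
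\[
\mathrm{const}-\tfrac13(1-p)^{2z}(1-2p)^{|E|-z}.
\]
Each additional cut edge saves at least $p^2/6$. The optima in the two cases of Lemma~\ref{lm:gap} thus differ by $\Omega(1/V)$.

\emph{Existential model.} Number the pairs $(uv,b)$ by $j=1,\dots,J$, where $J=2|E|$. Put $t_0=2$ and $t_j=t_{j-1}+(1-p)^{-2(J-j)}/(6J)$, so that $t_J\le7/3$. For the $j$th pair, create two independent clients of probability $p$. The first lies in gadget $u$, at distance $t_j$ from option $b$ and $t_{j-1}$ from the other option. The second lies in gadget $v$, with the two distances exchanged.

Let $n_j$ be the number of these two clients at distance $t_j$ from the solution. For $t\in[t_{j-1},t_j)$ we have $1-\Phi(t)=(1-p)^{2(J-j)+n_j}$. So the cost is $\mathrm{const}-\sum_j(1-p)^{n_j}/(6J)$. The two values $n_j$ of an uncut edge are $1$ and $1$, and those of a cut edge are $0$ and $2$. Since $1+(1-p)^2-2(1-p)=p^2$, a cut of size $z$ has cost $\mathrm{const}-zp^2/(6J)$. The optima in the two cases thus differ by $\Omega(1/V^2)$.

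In both models, some $\e=\Theta(V^{-1/\beta})$ distinguishes the cases, and $k=3V$. The running time in Theorem~\ref{thm:lower}(2) would be $2^{O(\sqrt V\log V+V^{1-\gamma/\beta})}$, contrary to Lemma~\ref{lm:gap}.

\topic{Case 2: $d\ge3$}

Take an instance $(G,\kappa)$ of the vertex cover problem, with edge set $E$ and $\kappa\le V$. Let $h\le V$ be a multiple of $2\Delta$, to be chosen later, and put $R=\lceil(\Delta V/h)^{1/(d-1)}\rceil$. We will draw a subdivision of $G$ in which every edge becomes a path of only $O(R)$ steps.

\emph{Layers.} Tile $\R^{d-1}$ by cubes of side $2h$, called \emph{boxes}. We use the boxes indexed by $[R]^{d-1}$. A \emph{plain layer} of direction $a$ cuts each box into $h$ slabs of thickness $2$, thin in coordinate $a$. A \emph{domino layer} of direction $a$ pairs the boxes along axis $a$, with one of the two parities. It cuts each pair into $2h$ slabs of thickness $1$, thin in a fixed coordinate $b\ne a$. In every layer the slabs form a regular grid.

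A slab that is thin in $a$ \emph{crosses} a slab that is thin in $b\ne a$ if the thin side of each is contained in the corresponding side of the other, and their remaining sides coincide. For plain layers of different directions, any two slabs in the same box cross. For a plain layer and a domino layer of the same direction, any two slabs in the same pair cross.

We move tokens through a sequence of layers. A token always moves to a crossing slab, and each slab holds at most one token. One step between plain layers realizes any permutation within the boxes. Two steps through a domino layer realize any permutation within the pairs. By odd-even transposition sort \cite[\S5.3.4]{Knuth}, every permutation of $[R]$ is a product of $R$ rounds of adjacent swaps of alternating parity. Together with Lemma~\ref{lm:route}, this shows that $O(R)$ layers realize any permutation of the slabs $[R]^{d-1}\times[h]$.

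\emph{The subdivision.} In a plain layer $0$, put the vertices of $G$ in distinct slabs, at most $h/\Delta$ per box. In a plain layer $1$ of another direction, put one token for each end of each edge in the box of its vertex. Route the tokens so that, in a plain layer $T=O(R)$, the two tokens of each edge occupy adjacent slabs of one box.

The occupied slabs are the vertices of a graph $G'$. Its edges join each vertex of $G$ to its tokens, consecutive positions of each token, and the two final positions belonging to each edge. Thus $G'$ is obtained from $G$ by subdividing every edge $2T$ times. It has $n'=O(VR)$ vertices, and its minimum vertex cover is larger than that of $G$ by exactly $T|E|$. Put $\kappa'=\kappa+T|E|$ and $k=n'+\kappa'$.

\emph{The sites.} Place layer $j$ at height $10hj$ in $\R^d$. The options are the centers of the occupied slabs. For each edge $f$ of $G'$ we construct a client $y_f$. It is at a common distance $\rho_f\le6h$ from both ends of $f$, and at squared distance at least $\rho_f^2+1$ from all other options.

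For an edge inside layer $T$, take the midpoint. For an edge between crossing slabs, let the first $d-1$ coordinates of $y_f$ be those of the center of their intersection. This point is within $2h$ of the centers of both slabs, and at least $1/2$ from their boundaries. So within either layer, every other center has squared distance larger by at least $1$. Choose the height of $y_f$ to make it equidistant from the two ends. This height is within $(2h)^2/(20h)=h/5$ of the middle between the layers. Hence $\rho_f\le6h$, while all other layers are at distance at least $14h$.

Let $\eta=1/(26h)$. Obtain the anchor of an option by moving it a distance $\eta$ in its thin coordinate; in layer $T$, move it away from its partner. If $x$ is an end of $f$, this displacement has nonpositive inner product with $y_f-x$. So the anchor of $x$ is at distance at least $(\rho_f^2+\eta^2)^{1/2}\ge\rho_f+2\eta^3$ from $y_f$. The options other than the ends of $f$ are at distance at least $\rho_f+2\eta$, and their anchors at least $\rho_f+\eta$. Therefore, for any set $F$ of anchors and options,
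\begin{equation}\label{eq:cover}
\dist(y_f,F)=\rho_f\ \text{ if $F$ contains an end of $f$,}\qquad \dist(y_f,F)\ge\rho_f+2\eta^3\ \text{ otherwise.}
\end{equation}

Make the clients independent, each with probability $p$, and let $H=7h$. A ball of radius $H$ contains $h^{O(1)}$ clients. So for a suitable option probability $w=h^{O(1)}p$ and all sufficiently small $p$, the instance is $(\eta,H)$-anchored. It is existential, and it can also be written in the locational model.

\emph{The gap.} Let $\bar\mu$ be the total mass of the options and clients. By \eqref{eq:phi}, the cost of a solution $F$ as in Lemma~\ref{lm:anchor} is within a factor $1+\bar\mu$ of
\[
w\eta(n'-\kappa')+p\sum_f\dist(y_f,F).
\]
If $G'$ has a vertex cover of size $\kappa'$, then by \eqref{eq:cover} this expression can be made equal to $W=w\eta(n'-\kappa')+p\sum_f\rho_f$. Note that $W\le pVRh^{O(1)}$. In the other case, any $\kappa'$ vertices miss at least $\alpha V$ edges, and the expression is at least $W+2\eta^3p\alpha V$. So some $\e$ with $1/\e=Rh^{O(1)}$ distinguishes the cases, once $p=V^{-O(1)}$ is small enough to make $\bar\mu\le\e$.

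Since $R^{d-1}h=\Theta(V)$ and $k=O(R^dh)$, we have
\[
k^{1-1/d}=O(Vh^{-1/d})\qquad\text{and}\qquad\e^{-(d-1)+\gamma}\le V^{1-\gamma/(d-1)}h^{O(1)}.
\]
Let $h$ be of the order of a sufficiently small positive power of $V$. The running time in Theorem~\ref{thm:lower}(2) would then be $2^{O(V^{1-\gamma'})}$ for some $\gamma'>0$, contrary to Lemma~\ref{lm:gap}. This completes the proof of Theorem~\ref{thm:lower}.

\appendix
\section{Proof of Lemma~\ref{lm:median}}\label{app:median}

We first give a polynomial-time construction. Let $W$ be the optimal $k$-median cost. For each coordinate, solve the projected one-dimensional $k$-median problem by dynamic programming. The product $A$ of the $d$ solutions has at most $k^d$ points, and $\sum_yw_y\dist(y,A)\le dW$.

From each point of $A$, draw $O(\e^{-(d-1)})$ rays whose directions form an $\e$-net of the unit sphere. Rotate each input point about its nearest point of $A$ onto the nearest ray. This changes every cost by at most $\e dW$. Merge the input points that lie at the same point of $A$.

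Consider one ray $z+tu$, $t>0$, and let $U=\sum_yw_yt_y$ over its points. Divide these points into $M$ consecutive batches that each contribute $U/M$ to this sum, splitting weights where necessary. Replace each batch by its centroid $\bar t$, carrying the total weight of the batch.

For $|F|\le k$, the function $g(t)=\dist(z+tu,F)$ is $1$-Lipschitz. It is convex on each of the at most $k$ intervals cut out by the Voronoi cells of $F$. So $g'$ has total variation at most $4k$. If $g'$ varies by $v$ in the interior of the interval spanned by a batch, then the error of that batch is
\[
\Bigl|\sum_yw_y\bigl(g(t_y)-g(\bar t)\bigr)\Bigr|\le v\sum_yw_y|t_y-\bar t|\le2vU/M.
\]
The error on the ray is therefore at most $8\e U$, and the total over all rays is at most $8\e dW$. The result has $M^{O(1)}$ points and the original total weight.

To obtain linear time, use the standard merge-and-reduce method on a balanced binary tree over the input. At height $j\ge1$, apply the construction with accuracy $\e/j^2$ to the union of the two sets below. The accumulated relative error is $O(\e)$, and the time is $\sum_j\lceil n/2^j\rceil(jM)^{O(1)}=nM^{O(1)}$. One last application with accuracy $\e$ reduces the size to $M^{O(1)}$. \qed

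\end{document}
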